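\documentclass[10pt]{amsart}
\usepackage[letterpaper, left=3cm, right=3cm, top=2.8cm, bottom=2.8cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Dred}{D_{\mathrm{red}}}
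\newcommand{\an}{\mathrm{an}}
\newcommand{\zar}{\mathrm{Zar}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{An elementary construction of the fundamental class of a cycle with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binda and Saito proved that the fundamental class of a cycle with modulus $D$ lifts to the cohomology of logarithmic differentials vanishing along $D$. We give a short proof, valid over any field and for absolute differentials. Each coefficient of the class is read off from a differential form on the cycle, and the modulus condition implies that this form has no pole on the normalization. The proof uses neither Grothendieck duality nor the existence of El Zein's fundamental class, and it works under a weaker modulus condition.

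As an application we recover the regulator maps from the relative motivic complex to relative de Rham, Betti and Deligne cohomology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
An integral closed subscheme $W$ of codimension $r$ in a smooth variety $X$ has a fundamental class in $\rH^r_W(X,\Omega^r_X)$, constructed by El Zein \cite{ElZ} by means of duality theory. Classes with support of this kind are the input of Bloch's construction of regulators on higher Chow groups \cite{Bl}.

Extending the additive Chow groups of Bloch--Esnault \cite{BE}, R\"ulling \cite{Ru} and Park \cite{Pa}, Binda and Saito \cite{BS} attached a motivic complex $\bZ(r)_{\Xb|D}$ to a variety $\Xb$ with an effective Cartier divisor $D$. Their regulators on this complex rest on the following result \cite[Theorem 5.8]{BS}. (We follow the numbering of the arXiv version.) Let $Y$ be smooth, let $\Dred+F$ be a simple normal crossing divisor on $Y$, and put $X=Y-(D+F)$. If $D\leq F$ on the normalization of the closure $\Wb\subset Y$, then the class of $W$ lifts to
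\[
\rH^r_{\Wb}\big(Y,\Omega^r_Y(\log \Dred+F)(-D)\big).
\]
The purpose of this note is to give a simpler proof of this theorem.

\subsection{}
The proof in \cite{BS} first treats a normal $\Wb$, by choosing equations adapted to the modulus. It then passes to the general case through a trace map for logarithmic forms with zeros. This step uses Grothendieck duality, descent to a finitely generated field, and the compatibility of El Zein's class with proper push forward. Duality also underlies the later treatments of cycle classes and push forwards in Hodge cohomology \cite{CR} and in logarithmic Hodge cohomology \cite[\S9]{BPO}, \cite{Go}. In another direction, R\"ulling and Saito \cite{RS} map $\bZ(r)_{\Xb|D}$ to a relative Milnor $K$-sheaf. Their construction uses the Gersten resolution, and the Nisnevich topology when $\Dred$ is singular.

\subsection{}
Our argument separates the modulus from the singularities of $\Wb$. Let $x=x_1\cdots x_\ell$ and $\pi$ be local equations of $\Dred+F$ and $D$. In the logarithmic basis, each coefficient of $cl(W)/\pi$ is, up to sign, an ordinary coefficient of one of the classes
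\[
\eta\wedge cl(W),\qquad \eta=\frac{x}{\pi}\,\dlog x_{i_1}\wedge\dots\wedge\dlog x_{i_j}.
\]
Along a divisor of the normalization lying over the boundary, the product of the $\dlog$'s has at most a simple pole, while $x/\pi$ vanishes. So $\eta$ has no pole. It remains to know that $\eta\wedge cl(W)$ is regular whenever $\eta$ is regular on the normalization. This statement does not involve $D$ or $F$, and we prove it by taking the coefficient of $t^{-1}$ in a Laurent series.

\subsection{}
Several ingredients come from earlier work. The statement just mentioned (Proposition \ref{prop-regular}) is a version, for absolute differentials, of a classical property of regular differential forms; see \cite{Ba}, \cite{Li}. Its proof embeds the normalization in a larger smooth scheme, an idea used in \cite{BS} and attributed there to Bloch. Pole estimates drawn from the modulus condition appear in \cite{BE}, \cite{Ru} and \cite{Pa}. Our way of isolating a coefficient is a coordinate form of the usual pairing between logarithmic forms of complementary degree. The contribution here is to combine these into a direct proof, which needs no special equations for $\Wb$ and no logarithmic trace.

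\subsection{}
Section \ref{sec-class} contains the whole proof of the theorem. It uses only finiteness of normalization and basic facts on local cohomology.

Sections \ref{sec-DR} and \ref{sec-De} deduce the regulator maps of \cite[\S7.3, \S8.3]{BS}. As there, we follow the method of Bloch and Sato \cite{Sa}. We apply it to normalized cycles \cite{KP}, which reduces the homotopy invariance needed for differentials to the vanishing of $\rH^*(\bP^1,\cO(-1))$. We do not revisit the results of \cite{BS} on proper push forward, on weight one, or on Abel--Jacobi maps.

\section{Fundamental class in relative differentials}\label{sec-class}

Let $k$ be any field and $Y$ a smooth equidimensional $k$-variety. Differentials are absolute, so that the sheaves $\Omega^j_Y$ are locally free, possibly of infinite rank. We write $\kappa(y)$ for the residue field of a point $y$, and $\rH^q_y(M)$ for the local cohomology of the stalk $M_y$ at the maximal ideal.

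\subsection{The class at the generic point}

\subsubsection{}
Let $M$ be a locally free $\cO_Y$-module. Since $Y$ is Cohen--Macaulay, for a closed subset $T$ we have
\begin{equation}\label{eq-depth}
\rH^q_T(Y,M)=0\quad\text{for } q<\operatorname{codim}_Y T.
\end{equation}
Let $Z\subset Y$ be closed of pure codimension $r$. By \eqref{eq-depth} and the localization sequence, the groups $\rH^r_{Z\cap U}(U,M)$ form a sheaf in $U$, they do not change when a closed subset of codimension $\geq r+2$ is removed from $U$, and the restriction to the generic points $w$ of $Z$
\begin{equation}\label{eq-generic}
\rH^r_Z(Y,M)\longrightarrow\bigoplus_w \rH^r_w(M)
\end{equation}
is injective. Call an element of the right-hand side \emph{regular at} $z\in Z$ if it extends to a neighbourhood of $z$, or equivalently to $\Spec\cO_{Y,z}$. The local extensions are unique, hence glue, and we obtain the following.

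\begin{lem}\label{lem-extension}
An element of $\bigoplus_w\rH^r_w(M)$ which is regular at every point of $Z$ of codimension $r+1$ in $Y$ comes from a unique element of $\rH^r_Z(Y,M)$.\qed
\end{lem}

\subsubsection{}\label{symbols}
For a regular sequence $f=(f_1,\dots,f_r)$, let $c(f)\in\rH^r_{V(f)}(\Omega^r)$ be the class of the \v{C}ech cocycle
\[
\frac{df_1\wedge\dots\wedge df_r}{f_1\cdots f_r}.
\]
It depends only on the ideal $(f)$. Indeed, if $g=Cf$ is another regular sequence generating this ideal, then $dg_1\wedge\dots\wedge dg_r\equiv\det C\cdot df_1\wedge\dots\wedge df_r$ modulo $(f)$, while $\omega/(f_1\cdots f_r)$ and $\det C\cdot\omega/(g_1\cdots g_r)$ have the same class by the usual transformation law. Hence, for a regular closed subscheme $N$ of codimension $r$, the classes of local equations glue to a class $c(N)\in\rH^r_N(\Omega^r)$.

For a point $w$ of codimension $r$, put
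\[
cl(w)=c(f)\in\rH^r_w(\Omega^r_Y),
\]
where $f$ is a regular system of parameters of $\cO_{Y,w}$. For $a\in(f)$ we have $a\cdot cl(w)=0$ and $da\wedge cl(w)=0$. Therefore $\eta\wedge cl(w)\in \rH^r_w(\Omega^{j+r}_Y)$ is well defined for $\eta\in\Omega^j_{\kappa(w)}$.

El Zein's class $cl(W)\in\rH^r_W(Y,\Omega^r_Y)$ of $W=\overline{\{w\}}$ is characterized by having image $cl(w)$ under \eqref{eq-generic} (see \cite[\S5.1]{BS}). We do not assume its existence, which follows from Lemma \ref{lem-extension} and the case $\eta=1$ of Proposition \ref{prop-regular}. The notation $cl$ is extended to cycles by linearity.

\subsection{The relative fundamental class}\label{setting}
Let $D$ be an effective Cartier divisor and $F$ a reduced divisor on $Y$, without common components, such that $\Dred+F$ has simple normal crossings. Put $X=Y-(D+F)$ and
\[
\Omega^j_{Y|D}(\log F)=\Omega^j_Y(\log\Dred+F)\otimes\cO_Y(-D).
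\]

\begin{defi}
Let $W\subset X$ be an integral closed subscheme, $\Wb$ its closure in $Y$, and $\phi\colon\Wb^N\to Y$ the map from the normalization of $\Wb$. Then $W$ satisfies the \emph{modulus condition} if $\phi^*D\leq\phi^*F$.
\end{defi}

\begin{theo}[Binda--Saito]\label{thm-main}
If $W$ has codimension $r$ and satisfies the modulus condition, there is a unique element of
\[
\rH^r_{\Wb}\big(Y,\Omega^r_{Y|D}(\log F)\big)
\]
whose restriction to $X$ is the fundamental class $cl(W)\in\rH^r_W(X,\Omega^r_X)$.
\end{theo}

\subsection{Forms which are regular on the normalization}

\begin{lem}\label{lem-residue}
Let $A$ be a localization of a smooth $k$-algebra and $A[t]=A[t_1,\dots,t_m]$. Let $N\subset\Spec A[t]$ be closed and finite over $A$, with image contained in a closed subset $Z\subset\Spec A$. There are maps
\[
\Res\colon\rH^{q+m}_N(\Omega^{j+m}_{A[t]})\to\rH^q_Z(\Omega^j_A)
\]
which commute with left multiplication by forms on $A$, with base change in $A$, and with enlarging the supports. If $A$ is local with closed point $z$, and $z'$ is a closed point of $\Spec A[t]$ over $z$, then
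\begin{equation}\label{eq-degree}
\Res\, cl(z')=[\kappa(z'):\kappa(z)]\,cl(z).
\end{equation}
\end{lem}

\begin{proof}
Removing one variable at a time, we may assume $m=1$. Choose equations $a=(a_1,\dots,a_s)$ for $Z$ and a monic polynomial $P\in A[t]$ vanishing on $N$. Write a form on $A[t,1/P]$ as $\alpha+\beta\wedge dt$, where $\alpha$ and $\beta$ do not involve $dt$, and let $\res$ send it to the coefficient of $t^{-1}$ in the expansion of $\beta$ in powers of $1/t$. Since $\res$ kills the forms on $A[t]$, it defines a map of complexes of $A$-modules
\[
\big[\Omega^{j+1}_{A[t]}\to\Omega^{j+1}_{A[t,1/P]}\big]\longrightarrow\Omega^j_A[-1].
\]
Tensor this on the left with the \v{C}ech complex $\bigotimes_i\big[A\to A[1/a_i]\big]$. Taking cohomology, we get the second arrow in
\[
\Res\colon\rH^{q+1}_N(\Omega^{j+1}_{A[t]})\to\rH^{q+1}_{V(a,P)}(\Omega^{j+1}_{A[t]})\to\rH^q_Z(\Omega^j_A).
\]
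The composite is independent of the choices: compare two polynomials with their product, and two lists of equations with their union. The three compatibilities are then clear from the definition of $\res$.

For \eqref{eq-degree}, take for $a$ a regular system of parameters of $A$. The ideal of $z'$ is $(a,P)$ with $P$ monic of degree $[\kappa(z'):\kappa(z)]$, and the coefficient of $t^{-1}$ in $P'/P$ is $\deg P$.
\end{proof}

\subsubsection{}\label{local}
Let $w\in Y$ be a point of codimension $r$, let $\Wb$ be its closure, and let $z\in\Wb$ have codimension $r+1$ in $Y$. Put $A=\cO_{Y,z}$ and let $B\subset\kappa(w)$ be the normalization of $\cO_{\Wb,z}$. It is a semilocal Dedekind domain, finite over $A$. By the \emph{valuations over $z$} we mean the normalized valuations attached to its maximal ideals.

\begin{prop}\label{prop-regular}
If $\eta\in\Omega^j_{\kappa(w)}$ lies in the image of $\Omega^j_B$, then $\eta\wedge cl(w)\in \rH^r_w(\Omega^{j+r}_Y)$ is regular at $z$.
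\end{prop}

\begin{proof}
Write $B$ as a quotient of $A[t]=A[t_1,\dots,t_m]$ and lift $\eta$ to $\tilde\eta\in\Omega^j_{A[t]}$. The closed subscheme $N=\Spec B$ of $\Spec A[t]$ is regular of codimension $r+m$, so we can form
\[
\Res\big(\tilde\eta\wedge c(N)\big)\in\rH^r_{\Wb}(\Omega^{j+r}_A).
\]
After base change to $\cO_{Y,w}$, the scheme $N$ becomes a closed point $w'$ with $\kappa(w')=\kappa(w)$, and $\tilde\eta\wedge c(N)$ becomes $\eta\wedge cl(w')$. The latter can be computed with a lift of $\eta$ to $\cO_{Y,w}$. By linearity and \eqref{eq-degree}, its residue is $\eta\wedge cl(w)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
We keep the notation of \ref{local}. For a Cartier divisor $E$ not containing $w$ and a valuation $v$ over $z$, let $v(E)$ be the value of $v$ on a local equation of $E$.

\begin{prop}\label{prop-pole}
Let $\Sigma$ be a simple normal crossing divisor not containing $w$, and let $D$ be an effective divisor supported on $\Sigma$. Assume that
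\begin{equation}\label{eq-weak}
v(D)<v(\Sigma)\quad\text{for every valuation $v$ over $z$}.
\end{equation}
Then $cl(w)$ is regular at $z$ as a class with coefficients in $\Omega^r_Y(\log\Sigma)(-D)$.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_\ell\in A$ be equations of the components of $\Sigma$ through $z$, let $x$ be their product, and let $\pi$ be an equation of $D$. For $I\subset\{1,\dots,\ell\}$, write $I^c$ for the complement and $x_I$, $dx_I$, $\dlog x_I$ for the products over $I$. Complete $dx_1,\dots,dx_\ell$ to a basis of $\Omega^1_A$, and let $\Lambda$ be the exterior algebra over $A$ on the remaining basis elements. Then
\[
\Omega^*_A=\bigoplus_I dx_I\wedge\Lambda,\qquad
\Omega^*_A(\log\Sigma)(-D)=\bigoplus_I\pi\dlog x_I\wedge\Lambda.
\]
Accordingly there are $c_I\in\rH^r_w(\Lambda)$ with
\[
cl(w)=\sum_I dx_I\wedge c_I=\sum_I\pi\dlog x_I\wedge\frac{x_I}{\pi}\,c_I,
\]
and we must show that each $(x_I/\pi)c_I$ is regular at $z$. Up to sign, this class is the component in $dx_1\wedge\dots\wedge dx_\ell\wedge\Lambda$ of $\eta_I\wedge cl(w)$, where
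\[
\eta_I=\frac{x_I}{\pi}\,dx_{I^c}=\frac{x}{\pi}\,\dlog x_{I^c}.
\]
By Proposition \ref{prop-regular} it suffices that $\eta_I\in\Omega^*_{\kappa(w)}$ lie in the image of $\Omega^*_B$. This can be checked in the local ring of $B$ at each valuation $v$. If $u$ is a uniformizer, then $x_i=\varepsilon_iu^{m_i}$ with $\varepsilon_i$ a unit, and
\[
\dlog x_i=\dlog\varepsilon_i+m_i\,\frac{du}{u}.
\]
As $du\wedge du=0$, the form $u\dlog x_{I^c}$ has no pole. By \eqref{eq-weak}, $u$ divides $x/\pi$, so $\eta_I$ has no pole either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $w$ be the generic point of $W$ and $\Sigma=\Dred+F$. By Lemma \ref{lem-extension} and the injectivity of \eqref{eq-generic} on $X$, it suffices to show that $cl(w)$ is regular, with coefficients in $\Omega^r_Y(\log\Sigma)(-D)$, at each $z\in\Wb$ of codimension $r+1$. For $z\notin\Sigma$ this is Proposition \ref{prop-regular} with $\eta=1$. For $z\in\Sigma$ and $v$ over $z$, the modulus condition gives
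\begin{equation}\label{eq-ineq}
v(\Sigma)-v(D)=v(\Dred)+\big(v(F)-v(D)\big)>0.
\end{equation}
Indeed both summands are non-negative, the first is positive if $z\in D$, and the second is positive if $z\in F-D$. So Proposition \ref{prop-pole} applies.
\end{proof}

\begin{rem}
The modulus condition was used only through \eqref{eq-ineq}. Thus the theorem holds as soon as $v(D-\Dred)<v(F)$ for every prime divisor $v$ of $\Wb^N$ lying over $D$.
\end{rem}

\begin{rem}
For normal $\Wb$, the argument of \cite[Lemma 5.10]{BS} calls for an equation of $\Wb$ of the form $s_i+\pi a$, where $s_i$ defines one component of $F$. Such an equation need not exist where several components meet. An example is the line $t=s_1=s_2$ in $\bA^3$, with $D=\{t^2=0\}$ and $F=\{s_1s_2=0\}$. The proof above makes no distinction between such points and the others.
\end{rem}

\section{Regulator maps to relative de Rham cohomology}\label{sec-DR}

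\subsection{Preliminary lemmas}
In the setting of \ref{setting}, let $\Omega^{\geq r}_{Y|D}(\log F)$ be the part in degrees $\geq r$ of the relative de Rham complex. If $Z$ has codimension $\geq r$, then by \eqref{eq-depth} its hypercohomology with support in $Z$ satisfies
\begin{equation}\label{eq-purity}
\bH^q_Z=0\ \text{ for } q<2r,\qquad
\bH^{2r}_Z=\Ker\Big(\rH^r_Z\big(\Omega^r_{Y|D}(\log F)\big)\xrightarrow{d}\rH^r_Z\big(\Omega^{r+1}_{Y|D}(\log F)\big)\Big).
\end{equation}
The cocycle defining $cl(w)$ is a closed form. By the injectivity of \eqref{eq-generic}, any extension of the class of a cycle is therefore killed by $d$. In particular:

\begin{coro}
The class of Theorem \ref{thm-main} lifts uniquely to $\bH^{2r}_{\Wb}\big(Y,\Omega^{\geq r}_{Y|D}(\log F)\big)$.\qed
\end{coro}

The next lemma is classical (cf.\ \cite{ElZ}, \cite{CR}). For absolute differentials it follows from Lemma \ref{lem-residue}.

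\begin{lem}\label{lem-pullback}
Let $\alpha$ be a cycle of codimension $r$ on $Y$.
\begin{enumerate}
\item If $i\colon H\to Y$ is a smooth divisor containing no component of $\alpha$, then $i^*cl(\alpha)=cl(i^*\alpha)$ in $\rH^r_{|\alpha|\cap H}(H,\Omega^r_H)$.
\item If $g\colon Y'\to Y$ is a flat map of smooth varieties, then $g^*cl(\alpha)=cl(g^*\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $\alpha=[\Wb]$ and work at a generic point $z$ of $\Wb\cap H$. Let $y\in A$ define $H$. As in the proof of Proposition \ref{prop-regular}, with $m\geq1$, we have $cl(\Wb)=\Res c(N)$ on $\Spec A$. Let $z'$ be a closed point of $N$ and $e=e_{z'}$ the order of $y$ at $z'$. The ring $B_{z'}/(y)$ has length $e$ and principal maximal ideal. So the ideal defining it in $(A/y)[t]_{z'}$ has the form $(u_1,\dots,u_{r+m-1},u_{r+m}^e)$ for a regular system of parameters $(u_i)$, and the class of this ideal is $e\cdot cl(z')$. By Lemma \ref{lem-residue} and \cite[Example 1.2.3]{Fu},
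\[
i^*cl(\Wb)=\sum_{z'}e_{z'}[\kappa(z'):\kappa(z)]\,cl(z)=\length(\cO_{\Wb,z}/y)\,cl(z).
\]

(2) We need $c(f)=\length(\cO_{Y',w'}/(f))\,cl(w')$ for a system of parameters $f$ at a point $w'$ of codimension $r$. Shrink $Y'$ so that $f$ is a regular sequence on it. The graph of $f$ in $Y'\times\bA^r$ has class $c(f-t)$. Apply (1) to $t_1=0,\dots,t_r=0$ in turn. At each step the intersection cycle is the cycle of the scheme-theoretic intersection \cite[Lemma 1.7.2]{Fu}, and the formula follows.
\end{proof}

\subsection{Classes of normalized cycles}

\subsubsection{}
Let $\Xb$ be a smooth variety and $D$ an effective divisor with $\Dred$ simple normal crossing. On $Y_n=\Xb\times(\bP^1)^n$ consider the divisors
\[
D_n=D\times(\bP^1)^n,\qquad F_n=\sum_{j=1}^n\{y_j=1\},\qquad E_n=\sum_{j=1}^n\big(\{y_j=0\}+\{y_j=\infty\}\big).
\]
The \emph{faces} are the intersections of components of $E_n$. For $n\geq1$, let $i\colon Y_{n-1}\to Y_n$ be the inclusion of the face $H_n=\{y_1=\infty\}$ and put $E'_n=E_n-H_n$. Put $E'_0=0$. For $U\subset\Xb$ open, write $U_n=U\times(\bP^1)^n$.

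The cycle complex $z^r(U|D,*)$ of \cite{BS} is generated in degree $n$, modulo degenerate cycles, by the integral closed subschemes of codimension $r$ of $U_n-(D_n+F_n)$ which meet the faces properly and satisfy the modulus condition. The motivic complex $\bZ(r)_{\Xb|D}$ is the complex of Zariski sheaves $z^r(-|D,*)[-2r]$.

Let $\cN_n(U)$ be the group of those cycles whose intersection with every component of $E'_n$ is zero, with differential $\partial=i^*$. By the normalization theorem \cite[Theorem 3.2]{KP}, which holds for a smooth variety over any field, $\cN_*\to z^r(-|D,*)$ is a quasi-isomorphism. (The sign of $\partial$ does not matter up to isomorphism.)

\subsubsection{}
Consider the complexes
\[
L_n=\Omega^{\geq r}_{Y_n|D_n+E_n}(\log F_n)\ \subset\ K_n=\Omega^{\geq r}_{Y_n|D_n+E'_n}(\log F_n).
\]
They consist of the relative forms whose pullback to each component of $E_n$, resp.\ $E'_n$, vanishes. We have $L_0=K_0=\Omega^{\geq r}_{\Xb|D}$, and for $n\geq 1$ an exact sequence
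\begin{equation}\label{eq-ses}
0\to L_n\to K_n\xrightarrow{i^*}i_*L_{n-1}\to0.
\end{equation}
Let $M^j=\Omega^j_{Y_{n-1}|D_{n-1}+E_{n-1}}(\log F_{n-1})$. Separating the coordinate $y_1$, for $j\geq r$ we have
\[
K_n^j=\big(M^j\boxtimes\cO_{\bP^1}(-[0])\big)\oplus\big(M^{j-1}\boxtimes\Omega^1_{\bP^1/k}([1])\big).
\]
Both line bundles on $\bP^1$ have degree $-1$. Hence the projection $p_n\colon Y_n\to\Xb$ satisfies
\begin{equation}\label{eq-acyclic}
Rp_{n*}K_n=0\quad\text{for } n\geq1.
\end{equation}

\begin{lem}\label{lem-faces}
Let $\alpha\in\cN_n(U)$ and let $Z$ be the closure of its support in $U_n$. Then $cl(\alpha)$ extends uniquely to $\bH^{2r}_Z(U_n,K_n)$, and to $\bH^{2r}_Z(U_n,L_n)$ if $\partial\alpha=0$. For $n\geq1$,
\[
i^*cl(\alpha)=cl(\partial\alpha)\quad\text{in }\ \bH^{2r}_{Z\cap H_n}(U_{n-1},L_{n-1}).
\]
\end{lem}

\begin{proof}
By \eqref{eq-purity} we may work with forms of degree $r$. By Lemma \ref{lem-extension} and \eqref{eq-generic}, all assertions can be checked at the points $z\in Z$ of codimension $r+1$; these include the generic points of $Z\cap H_n$.

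Suppose $z\in D_n+F_n$. The difference in \eqref{eq-ineq} does not change when $E_n$ is added to both $\Sigma$ and $D$. So, by Proposition \ref{prop-pole}, the class of each component of $\alpha$ is regular at $z$ with coefficients in $L_n^r$. In particular $i^*cl(\alpha)$ vanishes at $z$. So does $cl(\partial\alpha)$, since $z$ is not a generic point of $\partial\alpha$.

Suppose $z\notin D_n+F_n$. Then $cl(\alpha)$ is regular at $z$ with coefficients in $\Omega^r$. Since $\alpha$ meets the faces properly, at most one component $H$ of $E_n$ passes through $z$, and we may assume that there is one. Near $z$ we have $L_n^r=\Ker(\Omega^r\to\Omega^r_H)$, and the image of $cl(\alpha)$ in $\rH^r_z(\Omega^r_H)$ is the class of $\alpha\cdot H$ by Lemma \ref{lem-pullback}(1). If $H\neq H_n$, this cycle is zero. If $H=H_n$, it is $\partial\alpha$, and $K^r_n=\Omega^r$ near $z$. This proves all the assertions.
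\end{proof}

\subsection{The construction of the regulator map}\label{construction}
By \eqref{eq-ses} and \eqref{eq-acyclic}, the connecting maps give isomorphisms
\begin{equation}\label{eq-suspension}
\bH^{2r-n}(\Xb,\Omega^{\geq r}_{\Xb|D})\cong\bH^{2r}(Y_n,L_n).
\end{equation}

\begin{theo}\label{thm-DR}
There is a map in the derived category of Zariski sheaves on $\Xb$
\[
\phi_{DR}\colon\bZ(r)_{\Xb|D}\to\Omega^{\geq r}_{\Xb|D},
\]
compatible with flat pullback of pairs. Under \eqref{eq-suspension} it sends a cycle $\alpha\in\cN_n(\Xb)$ with $\partial\alpha=0$ to $cl(\alpha)$, up to a universal sign.
\end{theo}

\begin{proof}
Let $\cB_n\subset\cA_n$ be the direct images on $\Xb$ of the Godement resolutions of $L_n\subset K_n$, and put $\cB_{-1}=0$. A section over $U$ has a support in $U_n$, and $\Gamma_Z$ denotes the sections with support in $Z\subset U_n$. Let $\Phi_n(U)$ be the family of closed subsets $Z\subset U_n$ of codimension $\geq r$ such that $Z-F_n$ misses $D_n$ and meets every face in codimension $\geq r$ in that face. Note that $i(\Phi_{n-1})\subset\Phi_n$. We use four facts, given by \eqref{eq-ses}, \eqref{eq-acyclic}, \eqref{eq-purity} and Lemma \ref{lem-faces}.
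\begin{enumerate}
\item[(a)] The sequence $0\to\Gamma_Z\cB_n\to\Gamma_Z\cA_n\xrightarrow{\partial}\Gamma_{Z\cap H_n}\cB_{n-1}\to0$ is exact for every closed $Z$.
\item[(b)] The complex of sheaves $\cA_n$ is acyclic for $n\geq1$.
\item[(c)] For $Z\in\Phi_n$, the complex $\Gamma_Z\cB_n$ has no cohomology in degrees $<2r$.
\item[(d)] A cycle $\alpha\in\cN_n$, with support of closure $Z$, has a class in $\rH^{2r}(\Gamma_Z\cA_n)$, which lifts to $\rH^{2r}(\Gamma_Z\cB_n)$ if $\partial\alpha=0$. These classes are additive and compatible with shrinking $U$, and $\partial\, cl(\alpha)=cl(\partial\alpha)$ in $\rH^{2r}(\Gamma_{Z\cap H_n}\cB_{n-1})$.
\end{enumerate}
The maps $\partial\colon\cA_n\to\cB_{n-1}\subset\cA_{n-1}$ make $\cA_*$ a double complex. Define a sub-double complex of presheaves by
\[
\cT_n=\{a\in\Gamma_{\Phi_n}\cA_n\ :\ \partial a\in\Gamma_{\Phi_{n-1}}\cB_{n-1}\}.
\]
By (a), $\cT_n$ is an extension of $\Gamma_{\Phi_{n-1}}\cB_{n-1}$ by $\Gamma_{\Phi_n}\cB_n$. By (c), it has no cohomology in degrees $<2r$. For $Z$ as in (d) we have $Z\in\Phi_n$ and $Z\cap H_n\in\Phi_{n-1}$, so that $\Gamma_Z\cA_n\subset\cT_n$. Thus (d) gives a map of complexes $cl\colon\cN_*\to\rH^{2r}(\cT_*)$. Forming total complexes with direct sums and sheafifying, we obtain
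\begin{equation}\label{eq-zigzag}
\cN_*[-2r]\xrightarrow{cl}\rH^{2r}(\cT_*)[-2r]\xleftarrow{\ \sim\ }\Tot(\tau_{\leq2r}\cT_*)\longrightarrow\Tot(\cA_*)\xleftarrow{\ \sim\ }\cA_0,
\end{equation}
where the last arrow is a quasi-isomorphism by (b). As $\cA_0$ resolves $\Omega^{\geq r}_{\Xb|D}$, this defines $\phi_{DR}$.

If $\partial\alpha=0$, the image of $\alpha$ in $\Tot(\cA_*)$ is represented by a cocycle of $\cB_n$ with class $cl(\alpha)$. Moving it to $\cA_0$ inverts the connecting maps, which gives the stated formula. Every term of \eqref{eq-zigzag} is functorial for flat pullback, and so is $cl$ by Lemma \ref{lem-pullback}(2) and uniqueness.
\end{proof}

\section{Regulator maps to relative Deligne cohomology}\label{sec-De}

\subsection{Relative Deligne complex}
Let $k=\bC$. In this section differential forms are holomorphic, $\bZ(r)=(2\pi\sqrt{-1})^r\bZ$, and $\epsilon\colon\Xb_{\an}\to\Xb_{\zar}$ is the natural map. With $j$ the inclusion of $\Xb-D$, the relative Deligne complex is
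\[
\bZ(r)^{\cD}_{\Xb|D}=\big[j_!\bZ(r)\to\cO_{\Xb}(-D)\to\dots\to\Omega^{r-1}_{\Xb|D}\big]
\simeq\Cone\big(j_!\bZ(r)\oplus\Omega^{\geq r}_{\Xb|D}\to\Omega^\bullet_{\Xb|D}\big)[-1].
\]

\subsection{The construction of the regulator map}

\begin{theo}
The fundamental classes define maps in the derived category of sheaves on $\Xb_{\an}$
\[
\phi_B\colon\epsilon^*\bZ(r)_{\Xb|D}\to j_!\bZ(r),\qquad
\phi_{\cD}\colon\epsilon^*\bZ(r)_{\Xb|D}\to\bZ(r)^{\cD}_{\Xb|D},
\]
and $\phi_{\cD}$ lifts the pair formed by $\phi_B$ and the analytification of $\phi_{DR}$.
\end{theo}

\begin{proof}
For $E=E_n$ or $E'_n$, let $P(E)$ be the extension by zero of $\bZ(r)$ from the complement of $D_n+E$ to $(Y_n-F_n)_{\an}$, and put
\[
Q(E)=\Omega^{\geq r}_{Y_n|D_n+E}(\log F_n)\ \text{ on } (Y_n)_{\an},\qquad
R(E)=\Omega^\bullet_{Y_n|D_n+E}\ \text{ on } (Y_n-F_n)_{\an}.
\]
Take the direct images on $\Xb_{\an}$ of their Godement resolutions, and form $\Cone(P\oplus Q\to R)[-1]$. Call the result $\cA_n$ for $E=E'_n$ and $\cB_n$ for $E=E_n$. Then $\cA_0\simeq\bZ(r)^{\cD}_{\Xb|D}$. We verify (a)--(d) of \ref{construction}, with $U$ Zariski open and algebraic supports. The first three can be checked for $P$, $Q$ and $R$ separately.

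(a) The analogue of \eqref{eq-ses} is exact in each case.

(b) For $Q$, the proof of \eqref{eq-acyclic} applies. For $P$ and $R$, use the coordinate $t=y_1/(y_1-1)$, which identifies $(\bP^1-\{1\},0)$ with $(\bC,0)$. The assertion for $P$ is homotopy invariance of sheaf cohomology along this factor. Over a Stein open subset of $\Xb$, the cohomology of $R(E'_n)$ is computed by global forms $a+dt\wedge b$ with $a|_{t=0}=0$. These are contracted by $a+dt\wedge b\mapsto\int_0^t b\,dt$.

(c) For $Q$, use Scheja's theorem \cite{Sch} that \eqref{eq-depth} holds for a vector bundle and an analytic subset of a complex manifold. For $P$ and $R$, note that $Z-F_n$ misses $D_n$. Away from $D_n$, the sheaf $P(E)$ is resolved by the constant sheaves $\bZ(r)$ on the ambient space and on the intersections of components of $E$. By the Poincar\'e lemma the same holds for $R(E)$, with coefficients in $\bC$. The set $Z$ has codimension $\geq r$ in each of these manifolds, so topological purity gives (c). It also identifies $\rH^{2r}_Z(P(E))$ with the group of codimension $r$ cycles supported on $Z-F_n$ whose intersection with every component of $E$ is zero. Likewise $\bH^{2r}_Z(R(E))$ is the group of such cycles with complex coefficients.

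(d) By this description, $\alpha$ has a Betti class for $P$, compatible with $\partial$. It has a class for $Q$ by analytification of Lemma \ref{lem-faces}. The two have the same image for $R$: this can be tested at a general point of each component of $\alpha$, where it is Cauchy's formula for $\dlog f_1\wedge\dots\wedge\dlog f_r$ (which fixes the orientation convention). Since $\bH^{2r-1}_Z(R)=0$, the pair lifts uniquely to the cone. The same vanishing on $Z\cap H_n$ shows that the lifts commute with $\partial$.

We now form the first three arrows of \eqref{eq-zigzag} on $\Xb_{\zar}$, with target $\Tot(\epsilon_*\cA_*)$. Applying the exact functor $\epsilon^*$ and composing with $\epsilon^*\Tot(\epsilon_*\cA_*)\to\Tot(\cA_*)\simeq\cA_0$ gives $\phi_{\cD}$. The same construction for $P$ alone gives $\phi_B$, and for $Q$ alone it gives the analytification of $\phi_{DR}$. The projections of the cone to $P$ and $Q$ yield the last assertion.
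\end{proof}

\end{document}
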